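\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bL}{\mathbb L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\trel}{T_{\rm rel}}

\begin{document}
\title[Sharp threshold for the Kob-Andersen model]{Sharp threshold for the relaxation time of the Kob-Andersen model in $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

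\begin{abstract}
We study the Kob-Andersen lattice gas with parameter $k$ in a box of side $L$ of $\Z^d$ with boundary sources. Martinelli, Shapira and Toninelli showed that its relaxation time is of order $L^2$, with a prefactor that diverges as the vacancy density $q$ vanishes. We determine the exact leading constant in this divergence for all $2\le k\le d$. The prefactor is $\exp\big((d\lambda(d,2)+o(1))q^{-1/(d-1)}\big)$ for $k=2$ and $\exp_{(k-1)}\big((\lambda(d,k)+o(1))q^{-1/(d-k+1)}\big)$ for $k\ge3$, where $\lambda(d,k)$ is the threshold constant of bootstrap percolation. On the square lattice it is $\exp\big(\pi^2/(9q)+O(q^{-1/2}\log^2(1/q))\big)$. The inverse of the bulk diffusion coefficient has the same asymptotics. The main step is the construction of droplets which have nearly optimal probability and which the conservative dynamics can translate at a negligible cost.
\end{abstract}

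\maketitle

{\sl MSC subject classifications}: 60K35, 60J27

{\sl Keywords}: kinetically constrained lattice gases, spectral gap, bootstrap percolation, sharp threshold

\section{Introduction}

A kinetically constrained lattice gas is an exclusion process on $\Z^d$ in which a particle may jump only if there are enough vacancies around it. The constraint ignores the two sites involved in the jump. Bernoulli product measures are therefore reversible, and the slowing down observed at small vacancy density $q$ has a purely dynamical origin. This makes such systems natural models of glasses. The best known ones are the KA-$k$f models of Kob and Andersen \cite{KA}, $2\le k\le d$, in which a particle needs $k$ empty neighbours both before and after its jump.

Toninelli, Biroli and Fisher \cite{TBF} proved that these models are ergodic for every $q>0$ and argued that they relax through the motion of rare droplets. For $d=k=2$ they found that the density of droplets is governed by Holroyd's constant $\pi^2/18$ of bootstrap percolation \cite{H}, and they predicted that diffusion is slowed down by a factor $\exp(\pi^2/(9q))$. In a box of side $L$ with boundary sources, Cancrini, Martinelli, Roberto and Toninelli \cite{CMRT} bounded the relaxation time $\trel(q,L)$ by $L^2$ up to logarithmic corrections. Martinelli, Shapira and Toninelli \cite{MST} then obtained a purely diffusive scaling. For small $q$ and large $L$ their bounds read
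\begin{equation}\label{eq:old}
\exp_{(k-1)}\Big(\frac{c}{q^{1/(d-k+1)}}\Big)\le\frac{\trel(q,L)}{L^2}\le
\begin{cases}
\exp\big(C\log^2(1/q)/q^{1/(d-1)}\big)& k=2,\\
\exp_{(k-1)}\big(C/q^{1/(d-k+1)}\big)& k\ge3,
\end{cases}
\end{equation}
where $\exp_{(r)}$ is the $r$-fold iterated exponential. Bounds of the same precision were later proved for the self-diffusion coefficient by Ertul and Shapira \cite{ES} and for the bulk diffusion coefficient by Shapira \cite{S}. Both papers raise the problem of removing the logarithm and finding the constant.

The corresponding problem for the infection time of the non-conservative Fredrickson-Andersen model FA-2f was solved by Hartarsky, Martinelli and Toninelli \cite{HMT}; see also \cite[Chapter 5]{HT}. Their proof relies on resampling the interior of a droplet and on letting droplets branch and coalesce. These operations are not available when particles are conserved.

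Here we close the gap in \eqref{eq:old} for every $d$ and $k$ (Theorem \ref{thm:main}), and we deduce the same asymptotics for the bulk diffusion coefficient (Corollary \ref{cor:D}). There are three new ingredients.
\begin{itemize}
\item An empty region can store particles on a sparse sublattice. The conservative dynamics can then imitate constrained spin flips at the sites next to this region.
\item We control a path of configurations only through how far it strays from its starting point, in a metric in which a cyclic shift of a whole box counts as one step. For $k=2$ we show that a droplet with $J$ scales can be translated exactly, and that each scale adds only a constant to this distance.
\item For $k\ge3$ we use as a droplet a cross of $d$ thin empty tubes, and we show that it can move while remaining thin. For $k=3$ a full cube, or even a full plane, would give the wrong constant.
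\end{itemize}

Other parts of the argument are borrowed. From \cite{MST} we take the plan of bringing a droplet from the boundary along almost disjoint good paths, as well as the test function for the lower bound. The long range Poincar\'e inequality is of the kind introduced by Martinelli and Toninelli \cite{MT}. Our droplets for $k=2$ are modelled on those of \cite{H,HMT}. The spanning estimates of Section \ref{sec:tools} follow Balogh, Bollob\'as and Morris \cite{BBM}, where a cross also appears as a static seed. We prove the versions we need.

The paper is organised as follows. Section \ref{sec:model} contains the definitions and the theorem. The upper bound, which is most of the work, is proved in Section \ref{sec:upper}, and the lower bound in Section \ref{sec:lower}. Section \ref{sec:end} treats the diffusion coefficient and lists some open questions.

\section{The model and the main result}\label{sec:model}

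Fix $2\le k\le d$. A site $x$ is \emph{empty}, or a \emph{vacancy}, for $\eta\in\Omega=\{0,1\}^{\Z^d}$ if $\eta_x=0$. Let $\mu$ be the product measure with $\mu(\eta_x=0)=q$. We write $\eta^x$ for $\eta$ flipped at $x$ and $\eta^{xy}$ for $\eta$ with the values at $x,y$ exchanged. We set $\nabla_xf(\eta)=f(\eta^x)-f(\eta)$ and $\nabla_{xy}f(\eta)=f(\eta^{xy})-f(\eta)$. For a nearest neighbour bond $xy$, let $c_{xy}(\eta)=1$ if each of $x$ and $y$ has at least $k-1$ empty neighbours outside $\{x,y\}$, and $c_{xy}(\eta)=0$ otherwise. In the first case the exchange is \emph{legal}.

Let $\Lambda=[L]^d$, and let $\partial\Lambda$ be the set of its sites with a neighbour outside $\Lambda$. As in \cite{MST}, the KA-$k$f model with boundary sources lives on the configurations that vanish outside $\Lambda$, and its generator is
\[
\mathcal Lf=\sum_{xy\subset\Lambda}c_{xy}\nabla_{xy}f+\sum_{x\in\partial\Lambda}\big((1-q)(1-\eta_x)+q\eta_x\big)\nabla_xf .
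\]
It is reversible for the marginal $\mu_\Lambda$ of $\mu$, with Dirichlet form
\[
\cD(f)=\frac12\sum_{xy\subset\Lambda}\mu_\Lambda\big(c_{xy}(\nabla_{xy}f)^2\big)+q(1-q)\sum_{x\in\partial\Lambda}\mu_\Lambda\big((\nabla_xf)^2\big).
\]
The relaxation time $\trel(q,L)$ is the supremum of $\var(f)/\cD(f)$ over non-constant $f$.

For $s\ge1$ and $u\in(0,1]$ let $\beta_s(u)$ be the positive root of
$\beta^2=(1-(1-u)^s)\beta+u(1-u)^s$, and set
\[
g_s(z)=-\log\beta_s(1-e^{-z}),\qquad \lambda(d,k)=\int_0^\infty g_{k-1}(z^{d-k+1})\,dz .
\]
The function $g_s$ is non-negative and decreasing, and $\lambda(d,k)<\infty$ \cite[Propositions 3 and 4]{BBM}. Moreover $\lambda(2,2)=\pi^2/18$ \cite{H}. With $\exp_{(0)}$ the identity, we abbreviate
\[
\lambda=\lambda(d,k),\qquad\alpha=\frac1{d-k+1},\qquad L_0(q)=\big(\exp_{(k-2)}(\lambda q^{-\alpha})\big)^{d+1}.
\]

\begin{maintheorem}\label{thm:main}
As $q\to0$, uniformly in $L\ge L_0(q)$,
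\begin{equation}\label{eq:main}
\frac{\trel(q,L)}{L^2}=
\begin{cases}
\exp\Big(\dfrac{d\,\lambda(d,2)+o(1)}{q^{1/(d-1)}}\Big)&\text{if }k=2,\\[3mm]
\exp_{(k-1)}\Big(\dfrac{\lambda(d,k)+o(1)}{q^{1/(d-k+1)}}\Big)&\text{if }3\le k\le d.
\end{cases}
\end{equation}
If $d=k=2$, there is a constant $C$ such that, for small $q$ and $L\ge L_0(q)$,
\begin{equation}\label{eq:main2}
\frac{\pi^2}{9q}-\frac C{\sqrt q}\le\log\frac{\trel(q,L)}{L^2}\le\frac{\pi^2}{9q}+\frac{C\log^2(1/q)}{\sqrt q}.
\end{equation}
The upper bounds hold for all $L\ge1$.
\end{maintheorem}

Some restriction on $L$ is needed for the lower bounds, because at fixed $L$ the relaxation time is at most polynomial in $1/q$.

From now on $q$ is small. The letters $C,c$ denote positive constants that may change from line to line and never depend on $q$ or $L$.

\section{Proof of the upper bound in Theorem \ref{thm:main}}\label{sec:upper}

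We regard a function $f$ of the variables in $\Lambda$ as a function on $\Omega$. For $V\subset\Z^d$ let
\[
\cE_V(f)=\sum_{xy\subset V}\mu\big(c_{xy}(\nabla_{xy}f)^2\big).
\]
Emptying $\Lambda^c$ can only increase $c_{xy}$, and $|\nabla_{xy}f|\le|\nabla_xf|$ when $y\notin\Lambda$. Hence
\begin{equation}\label{eq:compare}
\cE_{\Z^d}(f)\le Cq^{-1}\cD(f).
\end{equation}
We may thus use legal exchanges anywhere in $\Z^d$. To flip a site $x$ we shall create a droplet outside $\Lambda$, which does not change $f$. We then move it to $x$, let it absorb or release a particle, and move it back.

Section \ref{sec:coarse} states the estimate that this procedure yields. Sections \ref{sec:long}--\ref{sec:assist} collect the tools, Sections \ref{sec:k2} and \ref{sec:k3} construct the droplets, and Section \ref{sec:complete} concludes.

A \emph{box} is a product of finite integer intervals, and all cubes are axis-parallel. The \emph{layers} of a box are its sections by coordinate hyperplanes. The \emph{face} of a box $R$ in direction $e\in\{\pm e_1,\dots,\pm e_d\}$ is $(R+e)\setminus R$; note that it lies outside $R$.

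\subsection{Coarse graining}\label{sec:coarse}
Given an integer $\ell$, set
\[
B_z=z+[0,\ell)^d,\qquad V_z=z+[-\ell,2\ell)^d,\qquad \bL_x=\{x+\ell(ue_1+ve_2):u,v\in\Z_+\}.
\]
We identify $\bL_x$ with the graph $\Z_+^2$. Given an event $\cG_0$, let $\cG_z$ be its translate by $z$. We call $z$ \emph{good} if $\cG_z$ occurs and \emph{bad} otherwise, and we call a path good if all its vertices are good. Let $\cF_x$ be the $\sigma$-algebra generated by the events $\cG_z$, $z\in\bL_x$. An \emph{exit path} for $x\in\Lambda$ is a self-avoiding path $\gamma=(z_0,\dots,z_n)$ in $\bL_x$ with $z_0=x$ and $B_{z_n}\cap\Lambda=\emptyset$. We write $|\gamma|=n+1$.

\begin{proposition}\label{prop:transport}
Fix $\eps>0$. For small $q$ there are an integer $\ell\ge q^{-1/d}$, an event $\cG_0$ and a number $\kappa$, none depending on $L$, with the following properties.
\begin{enumerate}[(i)]
\item The event $\cG_0$ depends only on the sites $y\in[-1,2\ell)^d$ with $y_1+\dots+y_d>0$, and $\mu(\cG_0^c)\le\ell^{-20d}$.
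\item For every $f$ there are functions $H_z\ge0$, $z\in\Z^d$, with $\mu(H_z)\le\kappa\,\cE_{V_z}(f)$, such that for every $x\in\Lambda$ and every exit path $\gamma$ for $x$,
\[
\mu\big((\nabla_xf)^2\mid\cF_x\big)\le|\gamma|\sum_{z\in\gamma}\mu(H_z\mid\cF_x)\quad\text{on the event that $\gamma$ is good.}
\]
\item The number $\kappa$ satisfies
\[
\frac{\kappa\ell^d}{q}\le
\begin{cases}
\exp\big(d\lambda q^{-\alpha}+Cq^{-\alpha/2}\log^2(1/q)\big)&\text{if }k=2,\\
\exp_{(k-1)}\big((\lambda+3\eps)q^{-\alpha}\big)&\text{if }k\ge3.
\end{cases}
\]
\end{enumerate}
\end{proposition}

\subsection{A Poincar\'e inequality with long range constraints}\label{sec:long}
This subsection uses only property (i) and the fact that $\ell\to\infty$. Let $w=\lceil\sqrt L\rceil$ and $N=w^2$, so that $L\le N\le4L$. The \emph{strip} is the subset $[0,N]\times[0,w]$ of $\bL_x$. A $*$-path is a path which may also make diagonal steps.

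For $1\le n\le w+1$ let $\cB_{x,n}$ be the event that $[0,n)^2\subset\bL_x$ contains a self-avoiding $*$-path of $n$ bad vertices. For $n=w+1$ we also include in $\cB_{x,n}$ the event that the strip has fewer than $w/2$ vertex-disjoint good left-right crossings. Let $\hat c_x$ be the indicator that no $\cB_{x,n}$ occurs.

\begin{lemma}\label{lem:family}
If $\hat c_x=1$, there is a family $\cP_x$ of at least $w/4$ good exit paths for $x$ which lie in the strip, have at most $20N$ vertices each, and are pairwise disjoint outside $[0,w]^2$.
\end{lemma}

\begin{proof}
Suppose that no good path in $[0,w]^2$ joins the origin to the top side. By planar duality, a self-avoiding $*$-path of bad vertices in this square joins the left side to the bottom or the right side. If it has $n\le w$ vertices, it ends on the bottom side and hence lies in $[0,n)^2$. Otherwise its first $w+1$ vertices realise $\cB_{x,w+1}$. Both cases are excluded, so such a good path $\gamma_0$ exists.

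The strip has at most $4Nw$ vertices. Hence at least $w/4$ of the disjoint good crossings have at most $16N$ vertices. Each of them meets $\gamma_0$, and its union with $\gamma_0$ contains a self-avoiding path from the origin to its right endpoint. This is an exit path because $N\ell\ge L$.
\end{proof}

\begin{lemma}\label{lem:poincare}
For every $f$ we have $\var(f)\le4\sum_{x\in\Lambda}\mu\big(\hat c_x(\nabla_xf)^2\big)$.
\end{lemma}

\begin{proof}
Let $p=\mu(\cG_0^c)$ and $\vartheta=16p^{1/18}$, so that $\ell^d\vartheta\to0$. The events $\cG_z$ in one residue class of $\Z_+^2$ modulo $3$ are independent. So $j$ given vertices are all bad with probability at most $p^{j/9}$.

If the strip has fewer than $w/2$ disjoint good crossings, Menger's theorem gives fewer than $w/2$ vertices meeting every good crossing. By duality there is then a self-avoiding top-bottom $*$-path with $j\ge w+1$ vertices, at least half of which are bad. This has probability at most $(N+1)\sum_{j>w}8^j2^jp^{j/18}$. Altogether,
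\begin{equation}\label{eq:peierls}
\mu(\cB_{x,n})\le3n^2\vartheta^n .
\end{equation}
Write $1-\hat c_x=\sum_nb_{x,n}$, where $b_{x,n}$ indicates that $n$ is the least index for which $\cB_{x,n}$ occurs. The function $b_{x,n}$ depends only on the sites of $x+\Sigma_n$, where
\[
\Sigma_n=\{y\in[-1,3\ell n^2]^d:y_1+\dots+y_d>0\}.
\]

Order $\Z^d$ by the sum of the coordinates, breaking ties lexicographically, and let $\Pi_x=\{y:y\preceq x\}$. Write $\mu(\cdot\mid U)$ for the expectation given the sites of $U$, and $\|\cdot\|$ for the norm of $L^2(\mu)$. Let $f=\sum_{U\subset\Lambda}f_U$ be the orthogonal expansion in which $f_U$ is a multiple of $\prod_{y\in U}(\eta_y-1+q)$. Put $f^{(x)}=\sum_{U\ni x}f_U$. This is $f$ minus its average over $\eta_x$, so $|f^{(x)}|\le|\nabla_xf|$. Grouping the sets $U$ by their largest element gives
\[
\var(f)=\sum_{x\in\Lambda}\|\mu(f^{(x)}\mid\Pi_x)\|^2 .
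\]
Since $x+\Sigma_n$ is disjoint from $\Pi_x$, the conditional Cauchy-Schwarz inequality gives
\begin{align*}
\|\mu(b_{x,n}f^{(x)}\mid\Pi_x)\|^2&\le\mu(b_{x,n})\,\|\mu(f^{(x)}\mid\Pi_x\cup(x+\Sigma_n))\|^2\\
&=\mu(b_{x,n})\sum_{U:\,x\in U\subset\Pi_x\cup(x+\Sigma_n)}\|f_U\|^2 .
\end{align*}
In the last sum the largest element of $U$ lies in $x+(\Sigma_n\cup\{0\})$. So each $U$ appears for at most $|\Sigma_n|+1$ sites $x$. By Minkowski's inequality and \eqref{eq:peierls},
\[
\var(f)^{1/2}\le\Big(\sum_{x\in\Lambda}\mu\big(\hat c_x(\nabla_xf)^2\big)\Big)^{1/2}+\var(f)^{1/2}\sum_{n\ge1}\big(C\ell^dn^{2d+2}\vartheta^n\big)^{1/2}.
\]
The last series is at most $1/2$ for small $q$.
\end{proof}

\subsection{Tools from bootstrap percolation}\label{sec:tools}
For integers $1\le r\le D$ and $s\ge0$ we define the \emph{model $(D,r,s)$} on a box of $\Z^D$. Each site is initially empty with probability $q$. It also carries $s$ \emph{helpers}, each \emph{active} with probability $q$, and all these choices are independent. Helpers never change. A site becomes empty once the number of its empty neighbours in the box plus the number of its active helpers is at least $r$. The box is \emph{spanned} if it eventually becomes empty. Let $P_n(D,r,s)$ be the probability that $[n]^D$ is spanned. The structures of \cite{BBM} differ in that their helpers may evolve, so we repeat the arguments for our version.

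A \emph{stack} is a box, viewed as the sequence $t_1,\dots,t_n$ of its layers in one direction. It is \emph{traversable} if $t_1$ and $t_n$ each contain a vacancy and, for every $i<n$, either $t_i\cup t_{i+1}$ contains a vacancy or $t_i$ contains an active helper. If a layer contains a vacancy with probability $u$, the conditions indexed by $i<n$ all hold with probability at least $\beta_{s+1}(u)^n$ \cite[Lemma 6]{BBM}. By Harris' inequality, a stack of $n$ layers with at least $v$ sites each is therefore traversable with probability at least
\begin{equation}\label{eq:stack}
(1-e^{-qv})^2\exp\big(-n\,g_{s+1}(qv)\big).
\end{equation}

\begin{lemma}\label{lem:stacks}
Fix $D\ge2$ and $s\ge0$, and let $h=\lceil q^{-1/(2D-2)}\log(1/q)\rceil$. Consider disjoint stacks of at most $h$ layers each, divided into generations $i=0,1,\dots$ of at most $D$ stacks. Suppose that the layers in generation $i$ have at least $\max(1,ih)^{D-1}$ sites. Then all the stacks are traversable with probability at least
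\[
\exp\big(-D\lambda(D+s,2+s)q^{-1/(D-1)}-Ch\log(1/q)\big).
\]
\end{lemma}

\begin{proof}
Generation $0$ contributes a factor at least $q^{Dh}$. For $i\ge1$ we use \eqref{eq:stack} with $v=(ih)^{D-1}$. As $g_{s+1}$ is decreasing,
\[
h\sum_{i\ge1}g_{s+1}\big(q(ih)^{D-1}\big)\le\int_0^\infty g_{s+1}(qz^{D-1})\,dz=\lambda(D+s,2+s)q^{-1/(D-1)}.
\]
For $i\le h$ we have $1-e^{-qv}\ge q/2$. For $i>h$ we have $qv\ge(i/h)\log^2(1/q)$, so the product of the corresponding factors $1-e^{-qv}$ tends to $1$.
\end{proof}

\begin{proposition}\label{prop:span}
Fix $1\le r\le D$, $s\ge0$ and $\eps,b>0$. Let $M=q^{-2}$ if $r=1$, and
\[
M=\exp_{(r-1)}\big((\lambda(D+s,r+s)+\eps)q^{-1/(D-r+1)}\big)\quad\text{if }r\ge2.
\]
For small $q$,
\begin{enumerate}[(a)]
\item $P_n(D,r,s)\ge M^{-D}$ for all $n\ge1$;
\item $P_n(D,r,s)\ge1-n^{-b}$ for all $n\ge M$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $r$, for all values of the other parameters. For $r=1$ a single vacancy spans the cube, and both claims follow.

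\emph{(a) for $r=2$.} A traversable stack placed against an empty box with the same cross-section becomes empty layer by layer. Start from a vacancy at $(1,\dots,1)$ and exhaust $[n]^D$ by adding stacks of $h$ layers in the $D$ directions in turn, the last $D$ stacks being possibly thinner. Lemma \ref{lem:stacks} gives the claim.

\emph{(a) for $r\ge3$.} We may assume $n\ge2$. Start from a vacancy at $(1,\dots,1)$ and pass from $[i]^D$ to $[i+1]^D$ by adding $D$ layers one after another. Each new layer has sides in $\{i,i+1\}$, so it is a union of at most $2^{D-1}$ cubes of dimension $D-1$ and side $i$. Each of its sites has an empty neighbour in the box built so far. If $i<n-1$, its neighbour in the following layer acts as one more helper, active if initially empty. By Harris' inequality,
\[
P_n(D,r,s)\ge q\Big(P_{n-1}(D-1,r-1,s)\prod_{i\ge1}P_i(D-1,r-1,s+1)\Big)^{D2^{D-1}}.
\]
Let $M_1$ be the value of $M$ for $(D-1,r-1,s+1)$ and $\eps/2$. It involves the same constant $\lambda(D+s,r+s)$ and the same power of $q$ as $M$, with one exponential fewer. By induction the infinite product is at least $\frac12M_1^{-DM_1}$, and
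\[
P_{n-1}(D-1,r-1,s)\ge1/\exp_{(r-2)}(Cq^{-1/(D-r+1)})\ge e^{-M_1}.
\]
Hence $P_n(D,r,s)\ge e^{-CM_1\log M_1}\ge1/M$.

\emph{(b) for $r\ge2$.} By (a) with $\eps/2$, there is $\delta>0$ independent of $q$ such that every cube is spanned with probability at least $M^{-(1-3\delta)D}$. Let $n\ge M$ and $u=\lceil n^\delta\rceil$. The cube $[n]^D$ contains at least $n^{(1-2\delta)D}$ disjoint cubes of side $u$. One of them is spanned, except with probability $\exp(-n^{\delta D})$. By induction, for any fixed $b'$, all $(D-1)$-dimensional cubes of side $u$ in $[n]^D$ are spanned in the model $(D-1,r-1,s)$, except with probability $Dn^Du^{-b'}$. In that case an empty cube of side $u$ empties its unit translates in $[n]^D$, and so all of $[n]^D$. Taking $b'$ large proves (b).
\end{proof}

\subsection{Assisted flips and the cost of a path}\label{sec:assist}
A \emph{rotation} of a box is a cyclic shift of its content, by any amount, in a coordinate direction. The \emph{elementary operations} in $V$ are the rotations of boxes contained in $V$, including the identity, and the flips at sites of $V$. Let $\dist_V(\eta,\eta')$ be the least number of elementary operations in $V$ that turn $\eta$ into $\eta'$. These operations need not be legal. They serve only to measure distances.

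Given an integer $E\ge1$, let $G_z(\zeta)$ be the maximum of $(f(\omega)-f(\omega'))^2$ over all pairs $\omega,\omega'$ joined by a sequence of legal exchanges that stays within $\dist_{V_z}$-distance $E$ of $\zeta$.

\begin{lemma}\label{lem:cost}
We have $\mu(G_z)\le(\ell^C/q)^E\,\cE_{V_z}(f)$.
\end{lemma}

\begin{proof}
Let $\Gamma=\sum_{xy\subset V_z}c_{xy}(\nabla_{xy}f)^2$, and let $\mathcal W$ be the set of words of length $E$ in the elementary operations in $V_z$. Then $|\mathcal W|\le\ell^{CE}$. After erasing loops, a path as in the definition of $G_z(\zeta)$ visits distinct configurations of the form $\sigma\zeta$ with $\sigma\in\mathcal W$, and uses only bonds of $V_z$. By Cauchy-Schwarz,
\[
G_z(\zeta)\le|\mathcal W|\sum_{\sigma\in\mathcal W}\Gamma(\sigma\zeta).
\]
Rotations preserve $\mu$, and a flip changes it by a factor at most $1/q$. Hence $\mu(\Gamma\circ\sigma)\le q^{-E}\mu(\Gamma)$.
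\end{proof}

We next introduce a non-conservative dynamics which the KA model can imitate.

\begin{definition}[Assisted chains]
A \emph{body} is a finite connected set $W$ which is a union of cubes of side $3$. Its \emph{store} is
\[
S(W)=\{y\in3\Z^d:y+\{-1,0,1\}^d\subset W\}.
\]
A \emph{state} is a pair $(\eta,W)$ in which the body $W$ is empty for $\eta$. An \emph{assisted chain} is a sequence of states in which each step either
\begin{enumerate}[(1)]
\item flips a site $x\notin W$ which is adjacent to $W$ and has at least $k$ empty neighbours, or
\item replaces $W$ by an empty body $W'$ with $W\subset W'$ or $W'\subset W$.
\end{enumerate}
\end{definition}

The reversal of an assisted chain is an assisted chain. If $W$ contains a box $R$ with all sides at least $16$, then
\begin{equation}\label{eq:capacity}
|S(W)|\ge4^{-d}|R|.
\end{equation}

\begin{lemma}\label{lem:simulate}
Let $(\eta_t,W_t)_t$ be an assisted chain and let $\Delta_t=\sum_y\big((\eta_t)_y-(\eta_0)_y\big)$. Suppose that, for some integer $K$ and all $t$, we have $|\Delta_t|\le K$ and $|S(W_t)|\ge2K$. Let $\hat\eta_t$ be obtained from $\eta_t$ by filling the first $K-\Delta_t$ sites of $S(W_t)$ in lexicographic order. Then $\hat\eta_t$ and $\hat\eta_{t+1}$ are joined by legal exchanges. All configurations on the way differ from $\eta_t$ in at most $2K+1$ sites, each of which lies in $W_t\cup W_{t+1}$ or is the flipped site.
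\end{lemma}

\begin{proof}
Let $W$ be a body and $S=S(W)$. We claim that every $y\in W$ has at least $d$ neighbours in $W\setminus S$. If $y$ is not adjacent to $S$, use a cube of side $3$ in $W$ containing $y$. If $y$ is adjacent to $s\in S$, it has $2d-2\ge d$ neighbours in the punctured cube $(s+\{-1,0,1\}^d)\setminus\{s\}$, which is contained in $W\setminus S$. This proves the claim. The punctured cubes are connected, so a path in $W$ can bypass $S$, and $W\setminus S$ is connected.

Suppose that all particles in $W$ but one lie in $S$. Since $d\ge k$, the claim shows that every jump of the remaining particle to an empty neighbour in $W$ is legal. This particle can therefore reach any site of $W\setminus S$ and any free site of $S$. In particular, the particles in $S$ can be rearranged at will, one at a time. This settles steps of type (2), because $W\subset W'$ implies $S(W)\subset S(W')$.

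Consider a step of type (1), and let $y\in W$ be a neighbour of $x$. No neighbour of $x$ lies in $S$, because $x\notin W$. Hence $x$ has $k-1$ empty neighbours other than $y$, whatever the content of $S$. Also $y$ has $d$ empty neighbours in $W\setminus S$. So the exchange at $xy$ is legal. A particle at $x$ can thus be taken to the store, and a particle from the store can be taken to $x$.
\end{proof}

\subsection{Constructing the droplet for $k=2$}\label{sec:k2}
In this subsection there are no helpers. So a stack is traversable if its first and last layers contain a vacancy, and so does at least one of any two consecutive layers. The \emph{inner part} of a stack is obtained by removing the sites that are extremal in one of the $d-1$ directions parallel to its layers.

Let $m\ge16$ and $h\ge1$ be integers, and let $R_0=[0,m)^d$. For $j\ge1$ let $R_j=R_{j-1}\cup T_j$ be the box obtained by extending $R_{j-1}$ by a stack $T_j$ of $h$ layers in the direction $+e_a$, where $a\equiv j\pmod d$.

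\begin{definition}[Cores]
The box $R_j+z$ is a \emph{$j$-core} if its \emph{seed} $R_0+z$ is empty and the inner parts of $T_1+z,\dots,T_j+z$ are traversable.
\end{definition}

Let $R$ be a $j$-core, $F$ its face in a direction $e$, and $F'=F+e$. We consider two \emph{moves}.
\begin{itemize}
\item[(F)] Flip a site $x\in F$, provided that $(F\cup F')\setminus\{x\}$ contains a vacancy.
\item[(S)] Rotate $R\cup F$ by one step in direction $e$, provided that $F$ contains a vacancy.
\end{itemize}
Move (S) translates the core by $e$ and puts the content of $F$ behind it. The inverse of a move is a move of the same type.

\begin{proposition}\label{prop:core}
There is $C_0=C_0(d)$ such that every move of a $j$-core is realised by an assisted chain which stays within $\dist_{R\cup F}$-distance
\[
E_j=C_0(m^{d-1}+j)
\]
of its initial configuration. The first and last bodies are the seeds of the core before and after the move. Every body lies in $R\cup F$ and contains a cube of side $m$.
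\end{proposition}

We first show how to decompose a rotation into flips.

\begin{lemma}\label{lem:interp}
Let $\eta'$ be obtained from $\eta$ by rotating a box $U$ by one step, and let $Y\subset U$ have at most two sites. One can pass from $\eta$ to $\eta'$ by flips in $U$, within $\dist_U$-distance $d+3$ of $\eta$, in three stages: empty $Y$; flip sites of $U\setminus Y$; fill the sites of $Y$ that are occupied in $\eta'$.
\end{lemma}

\begin{proof}
Suppose first that $Y=\emptyset$. Take an extreme layer through the others by successive swaps of adjacent layers. After each swap, the configuration is $\eta$ with one sub-box rotated. Perform each swap one pair of sites at a time, in lexicographic order. An initial segment of a layer is a disjoint union of at most $d-1$ boxes, so a partial swap is a product of at most $d-1$ rotations. Each pair needs either no flip or two flips. The distance from $\eta$ is thus at most $d+1$ throughout. For general $Y$, use this sequence in the second stage, omitting the flips in $Y$.
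\end{proof}

We say that $Y$ is \emph{held empty} during the rotation.

\begin{proof}[Proof of Proposition \ref{prop:core}]
Call a move (F) \emph{simple} if $x$ has an empty neighbour in $F\cup F'$. Any move (F) is a sequence of simple ones during which at most three sites differ from the initial configuration. Indeed, take a self-avoiding path $y_0,\dots,y_r=x$ with $r\ge1$ such that $y_0\in F\cup F'$ is empty and $y_1,\dots,y_{r-1}$ are occupied sites of $F$. For $i=1,\dots,r-1$, empty $y_i$ and then, if $i\ge2$, refill $y_{i-1}$. Flip $x$, and undo the other flips in reverse order.

Let $j=0$. A simple move (F) is a step of type (1). For (S), empty $F$ by spreading from one of its vacancies. Enlarge the body to $R\cup F$ and shrink it to $R+e$. Then give the rear face its final content, by reversing the sequence of flips that would empty it. At most $2m^{d-1}$ sites ever differ from the initial configuration.

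Let now $j\ge1$. Write $R=R^-\cup T$, where $R^-$ is a $(j-1)$-core and $T=(t_1,\dots,t_h)$ is a stack, say in direction $e_1$. Call a change of configuration \emph{feasible} if it is a sequence of moves of the $(j-1)$-core inside $R\cup F$, such that the configuration after each move is within distance $C$ of the starting one. Here $C$ depends only on $d$, and the number of moves is arbitrary. By the triangle inequality and induction, it suffices to show that the moves of $R$ are feasible.

We use the following rule, nested a bounded number of times. If $\omega_1,\dots,\omega_n$ are all at bounded distance from $\omega_0$ and each change $\omega_{i-1}\to\omega_i$ is feasible, then $\omega_0\to\omega_n$ is feasible, with a constant that does not depend on $n$.

In Steps 1--3 we assume only that $R^-$ is a $(j-1)$-core followed by a traversable stack $(t_1,\dots,t_n)$ with the same cross-section. Its inner part need not be traversable.

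\smallskip
\emph{Step 1: sliding $R^-$ across $t_1,\dots,t_i$ is feasible for every $i\le n$.}
A layer with a vacancy is crossed by (S). If a layer has no vacancy, the layers before and after it both have one. Empty one of its sites by (F), using the following layer. Cross it by (S). Then refill that site by (F), using the preceding layer, which is now the second one behind the core. At all times the configuration differs from the initial one by one rotation and at most one flip.

\smallskip
\emph{Step 2: a flip at $x\in t_i$ is feasible if the stack is traversable both before and after it.}
Slide $R^-$ across $t_1,\dots,t_{i-1}$. The stack is traversable when $x$ is occupied. So $t_i\cup t_{i+1}$, or $t_i$ if $i=n$, contains a vacancy other than $x$. Flip $x$ by (F). Slide back by reversing Step 1 for the flipped configuration.

\smallskip
\emph{Step 3: a move (F) on a face of the box $R^-\cup t_1\cup\dots\cup t_n$ is feasible.}
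We may assume that the move is simple. On the face in direction $-e_1$ it is a move of $R^-$. On the face in direction $e_1$, slide $R^-$ to the end of the stack, flip, and slide back. On any other face, slide $R^-$ until its range of first coordinates includes those of $x$ and of its empty neighbour. Then flip and slide back. Sliding does not affect $F\cup F'$.

\smallskip
\emph{Step 4: the move (S) of $R$ in direction $\pm e_1$ is feasible.}
By reversibility it suffices to treat $+e_1$. The stack $(t_1,\dots,t_h,F)$ is traversable. Since $F$ has a vacancy, it remains so wherever the content of $F$ is inserted among the other layers. Bring this content to the first position by swapping adjacent layers. Perform each swap as in Lemma \ref{lem:interp}, holding one site of each of the two layers empty. The stack is then traversable at all times, so each flip is feasible by Step 2. The swaps already completed amount to a single rotation, so the distance stays bounded. Finally apply (S) to $R^-$.

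\smallskip
\emph{Step 5: the move (S) of $R$ in a direction $e\perp e_1$ is feasible.}
Let $F^-\subset F$ be the face of $R^-$ in direction $e$, and fix $y\in F^-$. If $y$ is occupied, empty it by Step 3. Then, for $i=1,\dots,h$ in turn, rotate the box $t_i\cup(t_i+e)$ by one step in direction $e$. Do this as in Lemma \ref{lem:interp}, holding one site of $t_i$ empty.

Suppose that $t_i$ initially has a vacancy in the inner part of $T$. Then $t_i$ has a vacancy at all times: first the original one, then the held site, and finally the original one translated by $e$. So $T$ stays traversable. Each flip in $T$ is therefore feasible by Step 2. Every other flip is in $F\setminus F^-$, and it is feasible by Step 3 because $y$ is empty. The rotations already completed amount to a single rotation of a box, so the distance stays bounded.

Now apply (S) to $R^-$ in direction $e$. The box $R+e$ then holds the original $j$-core. Its rear face holds the original content of $F$, with the image of $y$ emptied. If $y$ was occupied at the start, this face has another vacancy, and Step 3 refills the image of $y$.
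\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transport} for $k=2$]
Take
\[
h=\lceil q^{-\alpha/2}\log(1/q)\rceil,\quad m=\lceil C_1h^{1/d}\rceil,\quad J=dh,\quad\ell=m+h^2,\quad K=\lceil E_J\rceil+2,
\]
so that $R_J=B_0$. For any fixed $C_1$ and small $q$ we have $m^{d-1}\le h$, and hence $K\le C_0(d+1)h+3$. We can therefore fix $C_1$ so that $(m/4)^d\ge2K$.

Let $\rho$ be the probability that $B_0$ is a $J$-core. Let $\nu$ be the law of the content of $B_0$ conditioned on this event. The layers of the inner parts of $T_{id+1},\dots,T_{(i+1)d}$ have at least $(m-2+ih)^{d-1}$ sites, and the seed is empty with probability $q^{m^d}\ge q^{Ch}$. So Lemma \ref{lem:stacks} gives
\begin{equation}\label{eq:rho}
\rho\ge\exp\big(-d\lambda q^{-\alpha}-Ch\log(1/q)\big).
\end{equation}
Let $\cG_0$ be the event that every layer of $B_0$, in every direction, contains a vacancy other than the origin. Then $\mu(\cG_0^c)\le2d\ell e^{-\log^2(1/q)}$, which gives (i).

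Let $\gamma=(z_0,\dots,z_n)$ be an exit path for $x$ which is good for $\eta$, and hence also for $\eta^x$. Let $\xi$ be independent of $\eta$ with law $\nu$. Write $\eta^{z,\xi}$ for $\eta$ with the content of $B_z$ replaced by $\xi$. Set $\zeta_n=\eta^{z_n,\xi}$, and obtain $\zeta_{t-1}$ from $\zeta_t$ by swapping the contents of $B_{z_t}$ and $B_{z_{t-1}}$. Define $\zeta_t'$ in the same way from $\eta^x$.

Each swap consists of $\ell$ moves (S) of the $J$-core, and each partial result is a single rotation. The configurations $\zeta_0$ and $\zeta_0'$ differ only at the site $z_1\in\{x+\ell e_1,x+\ell e_2\}$. This site lies in a face of the core $B_x$, and that face has another vacancy. So $\zeta_0\to\zeta_0'$ is a move (F). Proposition \ref{prop:core} now gives an assisted chain through
\[
\zeta_n,\dots,\zeta_0,\zeta'_0,\dots,\zeta'_n .
\]
Each of its $2n+1$ pieces stays within $\dist_{V_{z_t}}$-distance $E_J+1$ of the corresponding $\zeta_t$ or $\zeta'_t$. Rotations conserve particles, so the number of particles never deviates from its initial value by more than $K$.

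By \eqref{eq:capacity}, Lemma \ref{lem:simulate} applies. The resulting sequence of legal exchanges starts at a configuration equal to $\eta$ on $\Lambda$ and ends at one equal to $\eta^x$ on $\Lambda$. With $E=3K$ in the definition of $G_z$, Cauchy-Schwarz over the pieces gives
\begin{equation}\label{eq:chain}
(\nabla_xf)^2(\eta)\le2|\gamma|\sum_{t=0}^n\big(G_{z_t}(\zeta_t)+G_{z_t}(\zeta'_t)\big).
\end{equation}

Condition on $\cF_x$, on the event that $\gamma$ is good. The contents of $B_{z_0},\dots,B_{z_n}$ are then i.i.d.\ and independent of the rest. Hence $\zeta_t$ has the same conditional law as $\eta^{z_t,\xi}$. Moreover $\cF_x$ does not involve $\eta_x$, so the conditional law of $\eta^x$ has density at most $1/q$ with respect to that of $\eta$. Thus the inequality in (ii) holds with
\[
H_z(\eta)=\frac4q\int G_z(\eta^{z,\xi})\,\nu(d\xi).
\]
We have $\mu(H_z)\le4\mu(G_z)/(q\rho)$. By Lemma \ref{lem:cost} we may take $\kappa=4(\ell^C/q)^E/(q\rho)$. Since $E\le Ch$ and $\ell\le q^{-2}$, (iii) follows from \eqref{eq:rho}.
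\end{proof}

\subsection{Constructing the droplet for $k\ge3$}\label{sec:k3}
Set
\[
M=\exp_{(k-2)}\big((\lambda+\eps)q^{-\alpha}\big),\qquad\ell=\big\lceil\exp_{(k-2)}\big((\lambda+2\eps)q^{-\alpha}\big)\big\rceil,\qquad m=\lceil\ell^\delta\rceil .
\]
Here $\delta>0$ is a constant chosen so that, for small $q$,
\begin{equation}\label{eq:delta}
M\le\ell^{1-3\delta},\qquad\ell^{1+d\delta}\le\exp_{(k-2)}\big((\lambda+3\eps)q^{-\alpha}\big).
\end{equation}
Let $P$ be a $(d-1)$-dimensional cube of side $m$ orthogonal to $e$. We call it a \emph{gate in direction $e$} if it is spanned in the model $(d-1,k-1,1)$, where the helper of $y\in P$ is active when $y+e$ is empty.

\begin{definition}[Good event]
Let $\cG_0$ be the event that the following conditions hold once the origin is declared occupied.
\begin{enumerate}[(G1)]
\item Every $(d-2)$-dimensional cube of side $m$ in $[0,2\ell)^d$ is spanned in the model $(d-2,k-2,0)$.
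\item Every $d$-dimensional cube of side $m$ in $[0,2\ell)^d$ has at most $\sqrt q\,m^d$ vacancies.
\item Every layer of $B_0$ contains a gate in each of its two normal directions, among the sites whose $d-1$ tangential coordinates are positive.
\end{enumerate}
\end{definition}

This event depends only on the sites allowed in (i). We now bound the probability that it fails. Declaring the origin occupied at most doubles this probability, so we may ignore that convention. By Proposition \ref{prop:span}(b), a given cube violates (G1) with probability at most $m^{-b}$, for any fixed $b$. By Chernoff's bound, a given cube violates (G2) with probability at most $\exp(-\sqrt q\,m^d)$. By Proposition \ref{prop:span}(a), a given cube is a gate with probability at least $M^{-(d-1)}$. Each layer has at least $\ell^{(1-2\delta)(d-1)}$ disjoint candidates, so (G3) fails with probability at most $2d\ell\exp(-\ell^\delta)$. A union bound proves (i).

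Let $R=\prod_aI_a$ be a box with sides in $\{\ell,\ell+1\}$, and let $Q=\prod_aI'_a\subset R$ be a cube of side $m$. The \emph{cross} $X(R,Q)$ is the union over $a=1,\dots,d$ of the \emph{tubes}
\[
I'_1\times\dots\times I'_{a-1}\times I_a\times I'_{a+1}\times\dots\times I'_d .
\]
Crosses are bodies. Let $X_z=X(B_z,z+[0,m)^d)$. We write $\eta[Y]$ for $\eta$ emptied on $Y$, and we call $(\eta[X],X)$ the state of the cross $X$.

\begin{lemma}\label{lem:cross}
If $z$ and $z'=z+\ell e_a$ are good, the states of $X_z$ and $X_{z'}$ are joined by an assisted chain. Each of its states has the form $(\eta[Y],W)$ with $X\subset W\subset Y\subset X\cup X'$, for some crosses $X,X'\subset B_z\cup B_{z'}$ with $|X'\setminus X|\le C\ell m^{d-2}$.
\end{lemma}

\begin{proof}
All boxes below lie in $B_z\cup B_{z'}$, where (G1) holds.

\emph{Moving the centre.} Let $X=X(R,Q)$ and $X'=X(R,Q+e)$, where $e=\pm e_i$ and both cubes lie in $R$. The $i$-th tubes of $X$ and $X'$ coincide. For $j\ne i$, the $j$-th tube of $X'$ has one layer outside the $j$-th tube of $X$. Cut this layer, according to the $j$-th coordinate, into $(d-2)$-dimensional cubes of side $m$. Those contained in $Q+e$ lie in the $i$-th tube and are already empty. Treat the others in order of increasing distance from $Q+e$. Each site of the current cube has one empty neighbour in the $j$-th tube of $X$ and another in the previous cube. By (G1), the current cube can be emptied by steps of type (1).

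In this way we reach the state $(\eta[X\cup X'],X\cup X')$. By symmetry it is also reached from the state of $X'$. Hence the states of all crosses with the same $R$ are joined.

\emph{Extending the box.} Let $R$ be a cube of side $\ell$ whose face $F$ in direction $e$ contains a gate $P$ in direction $e$. Move the centre so that $X(R\cup F,Q)=X(R,Q)\cup P$. Each site of $P$ has an empty neighbour in the cross. By the definition of a gate, $P$ can be emptied by steps of type (1). We then enlarge the body to $X(R\cup F,Q)$.

Finally let $R=B_z+te_a$ with $0\le t<\ell$. The box $R\cup(R+e_a)$ extends $R$ by a layer of $B_{z'}$, and it extends $R+e_a$ by a layer of $B_z$. By (G3) and the two operations above, the states of the crosses of $R$ and of $R+e_a$ are joined. Iterating over $t$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transport} for $k\ge3$]
We have already proved (i). Let $\gamma=(z_0,\dots,z_n)$ be an exit path for $x$ which is good for $\eta$, and hence for $\eta^x$. Since $x\in X_x$, we have $\eta[X_x]=\eta^x[X_x]$. Apply Lemma \ref{lem:cross} to $\eta$ from $z_n$ to $z_0$, and then to $\eta^x$ from $z_0$ to $z_n$. This gives an assisted chain from $\eta[X_{z_n}]$ to $\eta^x[X_{z_n}]$.

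Every set $Y$ that occurs satisfies $\big||Y|-|X_0|\big|\le C\ell m^{d-2}$. It is covered by $C\ell/m$ cubes to which (G2) applies. So the number of particles along the chain deviates from its initial value by at most
\[
K=\big\lceil C(\sqrt q+1/m)\,\ell m^{d-1}\big\rceil .
\]
Every body contains a tube. By \eqref{eq:capacity}, its store has at least $4^{-d}\ell m^{d-1}\ge2K$ sites, so Lemma \ref{lem:simulate} applies. During the passage between $z_t$ and $z_{t-1}$, the resulting configurations differ from $\eta$, or from $\eta^x$ on the way back, in at most $E=\lceil C\ell m^{d-1}\rceil$ sites, all in $V_{z_t}$. As in \eqref{eq:chain},
\[
(\nabla_xf)^2(\eta)\le2|\gamma|\sum_{z\in\gamma}\big(G_z(\eta)+G_z(\eta^x)\big).
\]
Since $\cF_x$ does not involve $\eta_x$, (ii) holds with $H_z=4G_z/q$ and $\kappa=4(\ell^C/q)^E/q$. Finally $\log(\kappa\ell^d/q)\le C\ell m^{d-1}\log\ell\le\ell^{1+d\delta}$, and (iii) follows from \eqref{eq:delta}.
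\end{proof}

\subsection{Conclusion of the upper bound}\label{sec:complete}
Choose the family $\cP_x$ of Lemma \ref{lem:family} in an $\cF_x$-measurable way. Let $\chi_x(z)$ be the fraction of its paths that visit $z$, with $\chi_x=0$ if $\hat c_x=0$. Averaging Proposition \ref{prop:transport}(ii) over $\cP_x$ gives
\[
\mu\big(\hat c_x(\nabla_xf)^2\big)\le20N\sum_z\mu\big(\chi_x(z)H_z\big).
\]
In the coordinates of $\bL_x$, the weight $\chi_x$ is at most $1$ on $[0,w]^2$, at most $4/w$ on the rest of the strip, and zero elsewhere. Hence, for every $z$ and every configuration,
\[
\sum_x\chi_x(z)\le(w+1)^2+\frac4w(N+1)(w+1)\le20N.
\]
Each bond lies in at most $(3\ell)^d$ of the sets $V_z$. By Lemma \ref{lem:poincare} and \eqref{eq:compare},
\[
\var(f)\le CN^2\kappa\sum_z\cE_{V_z}(f)\le CL^2\,\frac{\kappa\ell^d}q\,\cD(f).
\]
Since $\eps$ is arbitrary, Proposition \ref{prop:transport}(iii) gives the upper bounds in \eqref{eq:main} and \eqref{eq:main2}, for all $L\ge1$. \qed

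\section{Proof of the lower bound in Theorem \ref{thm:main}}\label{sec:lower}

We combine a variant of the test function of \cite[Section 4]{MST} with sharp estimates on the size of bootstrap clusters.

\subsection{Bootstrap clusters}
For finite $A\subset\Z^d$, let $[A]$ be the set obtained from $A$ by repeatedly adding sites with at least $k$ neighbours in the current set. Its connected components are called \emph{clusters}. If $A$ lies in a box, so does $[A]$, and every cluster $\mathcal C$ equals $[A\cap\mathcal C]$. Let $A_\eta$ be the set of vacancies of $\eta$. In this section, distances between sites are taken in the sup norm.

Let $\theta_m$ be the probability that $[A_\eta\cap[-3m,3m]^d]$ has a cluster of diameter at least $m$. We shall prove the following bound.

\begin{proposition}\label{prop:lower}
There are $C,c>0$ depending only on $d$ such that, if $m\ge1$ and $L^2\ge Cm^{d+2}/q$, then
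\[
\trel(q,L)\ge\frac{c\,q\,L^2}{m^{2d+2}\,\theta_m}.
\]
\end{proposition}

We first deduce the lower bounds in Theorem \ref{thm:main}. The input is the following result of Balogh, Bollob\'as, Duminil-Copin and Morris \cite[Theorem 27 with $\ell=0$; Theorem 2 when $k=2$]{BBDM}. For every small $\eps>0$ there is $B$ such that, if
\[
q\le\Big(\frac{\lambda-\eps}{\log_{(k-1)}n}\Big)^{d-k+1},
\]
then the probability that $[A_\eta\cap\{1,\dots,n\}^d]$ has a cluster of diameter at least $B\log n$ tends to $0$ as $n\to\infty$. Here $\log_{(r)}$ is the $r$-fold iterated logarithm.

Take $n=\lfloor\exp_{(k-1)}((\lambda-\eps)q^{-\alpha})\rfloor$ and $m=\lceil B\log n\rceil$. By considering disjoint cubes of side $6m+1$ we get $(1-\theta_m)^{\lfloor n/(6m+1)\rfloor^d}\ge1/2$. Hence $\theta_m\le C(m/n)^d$.

Let $\ell_c=\exp_{(k-2)}(\lambda q^{-\alpha})$. Then $m\le C\ell_c$ and $1/q\le C\ell_c^{d-1}$, so Proposition \ref{prop:lower} applies to all $L\ge L_0(q)=\ell_c^{d+1}$. It gives
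\[
\trel(q,L)/L^2\ge c\,q\,m^{-3d-2}n^d=n^{d-o(1)}.
\]
Since $\eps$ is arbitrary, this is the lower bound in \eqref{eq:main}.

Let now $d=k=2$. Put $q'=-\log(1-q)$ and $m=\log(1/q')/(4q')$. By the work of Hartarsky and Morris \cite{HM}, in the form stated in \cite[Theorem 2.3]{HMT}, every rectangle $R$ whose longer side is in $[m,2m]$ satisfies
\[
\mu\big([A_\eta\cap R]=R\big)\le\exp\big(-\pi^2/(9q)+C/\sqrt q\big).
\]
The probability of a large cluster increases with $q$. In bounding it, we may therefore increase $q$ by $O(q^2)$ so that $m$ is an integer. By the lemma of Aizenman and Lebowitz \cite{AL}, a cluster of diameter at least $m$ contains a rectangle $R$ with longer side in $[m,2m]$ and $[A_\eta\cap R]=R$. Hence
\[
\theta_m\le Cm^4\exp\big(-\pi^2/(9q)+C/\sqrt q\big).
\]
As $L_0(q)$ is of order $q^{-3}$, Proposition \ref{prop:lower} applies and gives the lower bound in \eqref{eq:main2}.

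\subsection{The test function}
For $x\in A_\eta$, let $r_x(\eta)$ be the lexicographically largest site in the cluster of $x$ in $[A_\eta\cap(x+[-m,m]^d)]$. Given a $1$-Lipschitz function $\varphi$ on $\Z^d$, set
\[
f(\eta)=\sum_{x\in A_\eta}\varphi(r_x(\eta)),\qquad f_0(\eta)=\sum_{x\in A_\eta}\varphi(x).
\]
The term of $f-f_0$ indexed by $x$ is bounded by $m$ and depends only on the sites of $x+[-m,m]^d$. The gradient $\nabla_{yz}f$ is a finite sum, so it makes sense even if $\varphi$ is not finitely supported.

\subsection{Estimating the Dirichlet form}
\begin{lemma}\label{lem:gradient}
For every bond $yz$ we have $\mu\big(c_{yz}(\nabla_{yz}f)^2\big)\le Cm^{2d+2}\theta_m$.
\end{lemma}

\begin{proof}
Only the terms with $\|x-y\|_\infty\le m+1$ are affected by the exchange. As $|\nabla_{yz}f_0|\le1$, we always have $|\nabla_{yz}f|\le Cm^{d+1}$. Let $U=y+[-3m,3m]^d$. It suffices to show that $\nabla_{yz}f=0$ whenever $c_{yz}=1$, $\eta_y\ne\eta_z$, and all clusters of $[A_\eta\cap U]$ have diameter less than $m$.

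Both before and after the exchange, the occupied endpoint of $yz$ has $k$ empty neighbours in $U$. Hence $[A_\eta\cap U]=[A_{\eta^{yz}}\cap U]$, and $y,z$ belong to the same cluster of this set.

Let $x$ be a vacancy of either configuration with $\|x-y\|_\infty\le m+1$, and let $\mathcal C$ be its cluster in this set. Then $\mathcal C\subset x+[-m,m]^d\subset U$, and $\mathcal C$ is generated by its own vacancies. So $r_x$ is the largest site of $\mathcal C$. The exchange therefore leaves the terms with $x\ne y,z$ unchanged, and the vacancy that moves contributes the same amount at $y$ and at $z$.
\end{proof}

\subsection{Estimating the variance}
\begin{proof}[Proof of Proposition \ref{prop:lower}]
Take $\varphi(x)=\big(\min_{y\notin\Lambda}\|x-y\|_\infty-L/4\big)_+$. Then
\[
\var(f_0)=q(1-q)\sum_x\varphi(x)^2\ge cqL^{d+2}.
\]
The difference $f-f_0$ is a sum of at most $L^d$ terms bounded by $m$, each independent of all but $(4m+1)^d$ of them. So $\var(f-f_0)\le CL^dm^{d+2}$, and the assumption on $L$ gives $\var(f)\ge cqL^{d+2}$.

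That assumption also gives $L\ge20m$. Thus $f$ depends only on sites at distance more than $3m$ from $\Lambda^c$, and $\cD(f)=\frac12\cE_\Lambda(f)$. By Lemma \ref{lem:gradient}, $\cD(f)\le CL^dm^{2d+2}\theta_m$. Taking the ratio proves the proposition, and with it Theorem \ref{thm:main}.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:end}

The bulk diffusion coefficient studied in \cite{S} is
\[
\mathsf D(q)=\frac{\inf_\phi\mathcal Q(\phi)}{2q(1-q)},\qquad
\mathcal Q(\phi)=\sum_{a=1}^d\mu\Big(c_{0e_a}\Big(\sum_{x\in\Z^d}\nabla_{0e_a}(x_1\eta_x+\tau_x\phi)\Big)^2\Big).
\]
The infimum is over local functions, and $\tau_x$ is the translation by $x$. The following corollary answers the question on its asymptotics raised in the last section of \cite{S}.

\begin{corollary}\label{cor:D}
The estimates \eqref{eq:main} and \eqref{eq:main2} hold with $1/\mathsf D(q)$ in place of $\trel(q,L)/L^2$.
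\end{corollary}

\begin{proof}
Let $\phi=-(r_0)_1$ if $\eta_0=0$, and $\phi=0$ otherwise. Then $x_1\eta_x+\tau_x\phi=x_1-(1-\eta_x)(r_x)_1$. Lemma \ref{lem:gradient} with $\varphi(x)=x_1$ gives $\mathsf D(q)\le Cm^{2d+2}\theta_m/q$. The estimates on $\theta_m$ in Section \ref{sec:lower} yield the lower bounds on $1/\mathsf D(q)$.

For the converse, fix a local function $\phi$, and let $\phi_b$ be its image under the exchange of the axes $1$ and $b$. Fix a smooth non-zero function $\psi$ with compact support in $(0,1)^d$, and set
\[
f_L=\sum_x\Big(L\psi(x/L)\eta_x+\sum_{b=1}^d\partial_b\psi(x/L)\,\tau_x\phi_b\Big).
\]
As $L\to\infty$ with $q$ and $\phi$ fixed, $\var(f_L)\sim q(1-q)L^{d+2}\int\psi^2$. By Taylor's formula, uniformly in the bond $yz$,
\[
\nabla_{yz}f_L=\sum_{b=1}^d\partial_b\psi(y/L)\sum_x\nabla_{yz}(x_b\eta_x+\tau_x\phi_b)+O(1/L).
\]
By Cauchy-Schwarz and the lattice symmetries, $\cD(f_L)\le CL^d(\mathcal Q(\phi)+o(1))$, with $C$ independent of $\phi$. Hence $\mathsf D(q)\ge c\limsup_{L\to\infty}L^2/\trel(q,L)$, and Theorem \ref{thm:main} applies.
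\end{proof}

Two questions remain open. The first concerns the self-diffusion coefficient of a tagged particle, which should have the same asymptotics \cite{TBF,ES}. Our argument does not cover it, since it does not keep track of the identity of particles and it takes its droplets from the boundary. The second is the next term in \eqref{eq:main2}. For bootstrap percolation that term is negative and of order $q^{-1/2}$ \cite{HM}. In our upper bound, moving the droplet costs more than this, so the sign of the correction is not determined.

\end{document}
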